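\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\cp}{\mathbin{\square}}
\newcommand{\grt}{\gamma_{r2}}
\DeclareMathOperator{\cost}{cost}

\title{A Sharp Vizing-Type Bound for $2$-Rainbow Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2008, Bre\v{s}ar, Henning and Rall asked whether all finite graphs $G$ and
$H$ satisfy the following weak form of Vizing's conjecture:
\[
 \grt(G\cp H)\geq\gamma(G)\gamma(H).
\]
Here $\gamma$ is the domination number, $\square$ is the Cartesian product, and
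$\grt(X)=\gamma(X\cp K_2)$ is the $2$-rainbow domination number. The inequality
was known with a factor $2/3$ on the right-hand side. We answer the question
affirmatively, and we show that the inequality is strict whenever both factors
have an edge. The constant $1$ is best possible, even for trees. We also prove
that
\[
 \gamma(G\cp H\cp P_n)\geq\frac{n-1}{3}\,\gamma(G)\gamma(H),
\]
which raises the asymptotic constant in a theorem of Tout from $3/4$ to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are assumed to be finite, simple and nonempty. We write $N_G(v)$ and
$N_G[v]$ for the open and closed neighborhoods of a vertex, and
$N_G[S]=\bigcup_{v\in S}N_G[v]$ for a set $S$. A set $D$ \emph{dominates} $S$
if $S\subseteq N_G[D]$, and $\gamma(G)$ is the least size of a set that
dominates $V(G)$. In the Cartesian product $G\cp H$, whose vertex set is
$V(G)\times V(H)$, the neighbors of $(g,h)$ are the vertices of
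$N_G(g)\times\{h\}$ and of $\{g\}\times N_H(h)$.

Vizing \cite{Vizing1963,Vizing1968} conjectured that
$\gamma(G\cp H)\geq\gamma(G)\gamma(H)$; see \cite{Survey} for the history of
this conjecture and its variants. It was one of the motivations for the study of
rainbow domination by Bre\v{s}ar, Henning and Rall \cite{BHR}. Assign to each
vertex of $G$ a subset of the colors $\{1,2\}$, so that each vertex receiving no
color sees both colors on its neighbors. The least possible total number of
assigned colors is the \emph{$2$-rainbow domination number} $\grt(G)$.
Equivalently, $\grt(G)=\gamma(G\cp K_2)$, and so
$\gamma(G)\leq\grt(G)\leq2\gamma(G)$.

\medskip
\noindent\textbf{Problem (Bre\v{s}ar, Henning and Rall \cite{BHR}; see also
\cite[Problem 1]{WuRad}).}
Do all graphs $G$ and $H$ satisfy
\[
 \grt(G\cp H)\geq\gamma(G)\gamma(H)\,?
\]

This inequality lies between Vizing's inequality and the theorem of Clark and
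Suen \cite{ClarkSuen} that $2\gamma(G\cp H)\geq\gamma(G)\gamma(H)$. Wu
\cite{Wu} proved the weaker statement in which $\grt$ is replaced by the Roman
domination number, which is never smaller. For $\grt$ itself, the Clark--Suen
theorem gives the constant $1/2$, and Tout \cite{Tout} improved this to
\begin{equation}
 \grt(G\cp H)\geq\frac23\gamma(G)\gamma(H).
 \label{eq:tout}
\end{equation}
Tout also showed that
$\gamma(G\cp H\cp P_n)\geq c_n\gamma(G)\gamma(H)\gamma(P_n)$ for the
$n$-vertex path $P_n$, with $c_n$ close to $3/4$ for large $n$.

For ordinary domination, Bre\v{s}ar \cite{Bresar} obtained the lower bound
$\frac13(2\gamma(G)-\rho(G))\gamma(H)$, where $\rho$ is the $2$-packing number.
Steiner \cite{Steiner} gave the first universal constant above $1/2$, and
Aliabadi and Krop \cite{AK} then proved
$\gamma(G\cp H)\geq\frac23\gamma(G)\gamma(H)$. Their theorem implies
\eqref{eq:tout}, which is the best general bound for the problem that we have
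found in the literature.

\medskip
\noindent\textbf{Main results.}
We build on the idea of Aliabadi and Krop. They count the layers above a
$2$-packing of $H$ separately, and apply the partition argument of
\cite{Bresar,ClarkSuen} only to the vertices that the packing does not dominate.
The packing of $H$ then produces a gain, and after the factors are exchanged
this gain cancels the loss caused by $\rho(G)$. With two colors, the appropriate
object is a $2$-packing of the prism. We therefore put
\[
 q_G:=\rho(G\cp K_2),\qquad j_G:=\gamma(G)-q_G,
\]
where $j_G$ may be negative. The first bound uses a prism packing of one factor.

\begin{theorem}\label{thm:one-sided}
For all graphs $G$ and $H$,
\begin{equation}
 \tau(G\cp H)\geq
 \frac{2}{15}\bigl(2\gamma(G)-\rho(G)\bigr)\bigl(4\gamma(H)+q_H\bigr).
 \label{eq:one-sided}
\end{equation}
\end{theorem}

Here $\tau\leq\grt$ is the relaxation of $\grt$ in which an uncolored vertex may
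fail to see a color, at a cost of $1/2$ per failure (Section~\ref{sec:prelim}).
Symmetrizing \eqref{eq:one-sided} does not remove the whole loss. We therefore
also take packings in both factors at once, and show that this leaves enough
weight for a second count on the rest of the product.

\begin{theorem}\label{thm:two-sided}
Suppose that $j_G,j_H\geq0$, and let $\eta:=\tau(G\cp H)-\gamma(G)\gamma(H)$.
Then
\begin{align}
 6\eta&\geq q_Gj_H+q_Hj_G-6j_Gj_H,
 \label{eq:two-level}\\
 21\eta&\geq\bigl(10\rho(G)-3q_G\bigr)j_H+\bigl(10\rho(H)-3q_H\bigr)j_G
 +3j_Gj_H-9\bigl(q_G-\rho(G)\bigr)\bigl(q_H-\rho(H)\bigr).
 \label{eq:cross-leftover}
\end{align}
\end{theorem}

Together, these three inequalities lead to a solution of the problem.

\begin{theorem}\label{thm:main}
For all graphs $G$ and $H$,
\[
 \grt(G\cp H)\geq\tau(G\cp H)\geq\gamma(G)\gamma(H).
\]
If each of $G$ and $H$ has an edge, then
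$\grt(G\cp H)\geq\gamma(G)\gamma(H)+1$.
\end{theorem}

Since the bound holds for $\tau$, it extends from $K_2$ to other third factors.

\begin{corollary}\label{cor:three}
Let $K$ be a graph of maximum degree $\Delta\geq1$. For all graphs $G$ and $H$,
\[
 \gamma(G\cp H\cp K)\geq\frac{2|E(K)|}{\Delta(\Delta+1)}\,\gamma(G)\gamma(H).
\]
In particular, $\gamma(G\cp H\cp P_n)\geq\frac{n-1}3\gamma(G)\gamma(H)$.
\end{corollary}

As $\gamma(P_n)=\lceil n/3\rceil$, Tout's constants $c_n$ can be taken to tend
to $1$. If $K$ is $\Delta$-regular and $\gamma(K)=|V(K)|/(\Delta+1)$, as for a
cycle of length divisible by $3$, the corollary gives
$\gamma(G\cp H\cp K)\geq\gamma(G)\gamma(H)\gamma(K)$ for arbitrary $G$ and $H$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the estimates for a single graph, and
Section~\ref{sec:framework} the counting lemmas for the product.
Theorems~\ref{thm:one-sided} and \ref{thm:two-sided} are proved in
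Section~\ref{sec:proofs}, and Theorem~\ref{thm:main} and its corollary in
Section~\ref{sec:constant}. Sharpness is discussed in Section~\ref{sec:limits}.
All proofs are self-contained.

\section{Preliminaries}\label{sec:prelim}

For $S\subseteq V(G)$, put $\partial S:=N_G[S]\setminus S$, and let
$\gamma_G(S)$ be the least size of a subset of $V(G)$ dominating $S$. For every
$X\subseteq V(G)$,
\begin{equation}
 \gamma_G(S)\leq|X|+\gamma_G(S\setminus N_G[X]).
 \label{eq:subadd}
\end{equation}
A \emph{$2$-packing} is a set of vertices at pairwise distance at least $3$. We
write $\rho_G(S)$ for the largest size of a $2$-packing of $G$ inside $S$, and
$\rho(G):=\rho_G(V(G))$.

A \emph{double packing} of $G$ is a pair $(P,P')$ of $2$-packings, possibly
empty, with $P'\cap N_G[P]=\varnothing$. This condition is symmetric in $P$ and
$P'$. It says exactly that $(P\times\{1\})\cup(P'\times\{2\})$ is a $2$-packing
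of $G\cp K_2$. Thus $q_G$ is the maximum of $|P|+|P'|$ over double packings, and
\begin{equation}
 \rho(G)\leq q_G\leq2\rho(G).
 \label{eq:q-range}
\end{equation}

The next lemma goes back to \cite{Bresar} and is stated in this form in
\cite{Steiner}.

\begin{lemma}[Bre\v{s}ar; Steiner]\label{lem:matching}
Every $S\subseteq V(G)$ satisfies $2\gamma_G(S)\leq|S|+\rho_G(S)$.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint pairs in $S$, each consisting of two vertices
at distance at most $2$, and let $k$ be the number of pairs. One vertex suffices
to dominate each pair, so $\gamma_G(S)\leq|S|-k$. The unpaired vertices form a
$2$-packing, so $|S|-2k\leq\rho_G(S)$. Eliminate $k$.
\end{proof}

\medskip
\noindent\textbf{Labelings and their cost.}
A \emph{labeling} of $G$ is an arbitrary pair $f=(F_1,F_2)$ of subsets of
$V(G)$. The vertices of $F_c$ \emph{have color $c$}, and $f(v)\in\{0,1,2\}$
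denotes the number of colors of $v$. A vertex $v$ \emph{misses} color $c$ if
$f(v)=0$ and no neighbor of $v$ has color $c$. Let $\delta_f(v)$ be the number
of colors that $v$ misses, and let $\hat f(v):=\min\{f(v),3/2\}$. Functions on
vertices are extended to sets by summation. Define
\[
 \cost(f):=f(V(G))+\tfrac12\delta_f(V(G)),\qquad
 \tau(G):=\min_f\cost(f).
\]
Restricting the minimum to labelings with $\delta_f=0$ gives $\grt(G)$, so
$\tau(G)\leq\grt(G)$. We also need a local version. For $S\subseteq V(G)$, let
\[
 \lambda_G(S):=\min_f
 \Bigl(\hat f(S)+\tfrac12f(\partial S)+\tfrac12\delta_f(S)\Bigr),
\]
again over all labelings of $G$. Note that $\lambda_G(V(G))\leq\tau(G)$.

\begin{lemma}\label{lem:local}
Every $S\subseteq V(G)$ satisfies $\lambda_G(S)\geq\gamma_G(S)$. In particular,
$\tau(G)\geq\gamma(G)$.
\end{lemma}

\begin{proof}
Let $f=(F_1,F_2)$ be a labeling. For each color $c$, the set
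\[
 \bigl((F_1\cup F_2)\cap S\bigr)\cup(F_c\cap\partial S)
 \cup\{v\in S:v\text{ misses }c\}
\]
dominates $S$. The average size of these two sets is at most
$\hat f(S)+\frac12f(\partial S)+\frac12\delta_f(S)$.
\end{proof}

When the prism has no large packing, a labeling must cost more than $\gamma(G)$.
This is the source of the gain in Theorem~\ref{thm:two-sided}.

\begin{lemma}\label{lem:gain}
Every labeling $f$ of $G$ satisfies
\begin{equation}
 f(V(G))+\tfrac13\delta_f(V(G))\geq\tfrac23\bigl(2\gamma(G)-\rho(G)\bigr).
 \label{eq:third}
\end{equation}
Moreover,
\begin{equation}
 \lambda_G(V(G))\geq\gamma(G)+\frac{j_G}3.
 \label{eq:gain}
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V(G)$ and $f=(F_1,F_2)$, and let $e_i$ be the number of vertices with
exactly $i$ colors. Let $A_c$ be the set of vertices missing color $c$. Put
$U_c:=V\setminus N_G[F_c]$, and let $R_c$ be a largest $2$-packing inside $U_c$.
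By the definition of $A_c$,
\begin{equation}
 U_c\subseteq(F_{3-c}\setminus F_c)\cup A_c.
 \label{eq:U}
\end{equation}
Hence $|U_1|+|U_2|\leq e_1+\delta_f(V)$. By \eqref{eq:subadd} and
Lemma~\ref{lem:matching}, $2\gamma(G)\leq2|F_c|+|U_c|+|R_c|$. Adding over the
two colors gives
\begin{equation}
 4\gamma(G)\leq3e_1+4e_2+\delta_f(V)+|R_1|+|R_2|
 \leq3\hat f(V)+\delta_f(V)+|R_1|+|R_2|.
 \label{eq:four}
\end{equation}
Since $\hat f\leq f$ and $|R_c|\leq\rho(G)$, this proves \eqref{eq:third}.

By \eqref{eq:U}, $R_2\setminus A_2\subseteq F_1$. On the other hand, $F_1$ is
disjoint from $N_G[R_1]$, because $R_1\subseteq U_1$. Therefore
$(R_1,R_2\setminus A_2)$ is a double packing, and $|R_1|+|R_2|\leq q_G+|A_2|$.
The same holds with $A_1$ in place of $A_2$, so
$|R_1|+|R_2|\leq q_G+\frac12\delta_f(V)$. Now \eqref{eq:four} yields
\[
 3\gamma(G)+j_G=4\gamma(G)-q_G\leq3\bigl(\hat f(V)+\tfrac12\delta_f(V)\bigr).
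\]
As $f$ was arbitrary, \eqref{eq:gain} follows.
\end{proof}

The last lemma of this section is needed only for the strict inequality in
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:tight}
If $G$ has no isolated vertex and $\cost(f)=\gamma(G)$, then $\delta_f=0$.
\end{lemma}

\begin{proof}
With $A_c$ as above, put $F:=F_1\cup F_2$ and $A:=A_1\cap A_2$. The set
$F\cup A$ dominates $G$, and
\[
 |F|+|A|\leq|F_1|+|F_2|+\tfrac12(|A_1|+|A_2|)=\gamma(G).
\]
So $F\cup A$ is a minimum dominating set, $F_1\cap F_2=\varnothing$, and
$A_1=A_2=A$. In particular, each vertex outside $F\cup A$ has two distinct
neighbors in $F$.

Suppose that $a\in A$, and let $b$ be a neighbor of $a$. Then $b\notin F$. If
$b\in A$, then $(F\cup A)\setminus\{a\}$ dominates $G$. Otherwise $b$ has a
neighbor $w\in F$, and $(F\cup A\cup\{b\})\setminus\{a,w\}$ dominates $G$. Both
cases contradict minimality, so $A=\varnothing$.
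\end{proof}

\section{The packing and partition framework}\label{sec:framework}

\begin{setting}\label{setting}
Fix graphs $G$ and $H$ and a labeling $f=(F_1,F_2)$ of $G\cp H$ of cost
$\tau(G\cp H)$, and write $\delta:=\delta_f$. Restricting $f$ to the fiber
$\{g\}\times V(H)$ gives a labeling $f_g$ of $H$. Restricting it to the layer
$V(G)\times\{h\}$ gives a labeling $f^h$ of $G$. Put
\[
 \alpha(g,h):=\delta_{f_g}(h),\qquad \beta(g,h):=\delta_{f^h}(g).
\]
These count the colors that $(g,h)$ misses within its fiber and within its
layer. For $S\subseteq V(G)$ and $T\subseteq V(H)$, let
\[
 \mu(S,T):=f(S\times T)+\tfrac12f(\partial S\times T)
 +\tfrac12f(S\times\partial T)+\tfrac12\delta(S\times T).
\]
Thus $\mu(V(G),V(H))=\tau(G\cp H)$. This notation is kept through
Section~\ref{sec:constant}.
\end{setting}

\begin{lemma}\label{lem:pointwise}
Every vertex $v=(g,h)$ satisfies
\begin{gather}
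 \alpha(v)\leq\delta(v)+f(N_G(g)\times\{h\}),\qquad
 \beta(v)\leq\delta(v)+f(\{g\}\times N_H(h)),
 \label{eq:help}\\
 2\hat f(v)+\tfrac12\bigl(\alpha(v)+\beta(v)\bigr)
 \leq f(v)+\tfrac12\delta(v)+1.
 \label{eq:crossing}
\end{gather}
\end{lemma}

\begin{proof}
A color that $v$ misses within its fiber is either missed in the product or
present on $N_G(g)\times\{h\}$. This and the symmetric statement give
\eqref{eq:help}.

If $f(v)>0$, then $\alpha(v)=\beta(v)=\delta(v)=0$ and $2\hat f(v)=f(v)+1$. If
$f(v)=0$, then a color missed within both the fiber and the layer is missed in
the product, so $\alpha(v)+\beta(v)\leq2+\delta(v)$. In either case
\eqref{eq:crossing} holds.
\end{proof}

\begin{lemma}[Packing layers]\label{lem:layers}
Let $(Q,Q')$ be a double packing of $H$, and let $I:=Q\cup Q'$. Then
\[
 \beta(V(G)\times I)\leq\delta(V(G)\times I)+2f(V(G)\times\partial I).
\]
\end{lemma}

\begin{proof}
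The set $I$ is independent, and a vertex of $\partial I$ has at most one
neighbor in each of $Q$ and $Q'$. Sum the second inequality of \eqref{eq:help}
over $V(G)\times I$.
\end{proof}

We next use packings in both factors. Expressions resembling $\Lambda$ below
have been considered for ordinary domination, for instance in the bound that
Steiner \cite{Steiner} derives from work of Hou and Lu \cite{HouLu}. What
matters here is the additional term in part (ii).

\begin{lemma}[Crossing packings]\label{lem:cross}
Let $P\subseteq S\subseteq V(G)$ and $Q\subseteq T\subseteq V(H)$, where $P$
and $Q$ are $2$-packings, and put
\[
 \Lambda:=|P|\lambda_H(T)+|Q|\lambda_G(S)-|P||Q|.
\]
\begin{enumerate}
\item[(i)] We have $\mu(S,T)\geq\Lambda$.
\item[(ii)] If $S=V(G)$ and $T=V(H)$, then $\tau(G\cp H)\geq\Lambda+\mu(S',T')$,
where $S':=V(G)\setminus N_G[P]$ and $T':=V(H)\setminus N_H[Q]$.
\end{enumerate}
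\end{lemma}

\begin{proof}
Apply the definition of $\lambda$ to the labelings $f_g$ with $g\in P$, and to
the labelings $f^h$ with $h\in Q$. This gives
\begin{align*}
 |P|\lambda_H(T)&\leq\hat f(P\times T)+\tfrac12f(P\times\partial T)
 +\tfrac12\alpha(P\times T),\\
 |Q|\lambda_G(S)&\leq\hat f(S\times Q)+\tfrac12f(\partial S\times Q)
 +\tfrac12\beta(S\times Q).
\end{align*}
Add these inequalities, and let $C:=(P\times T)\cup(S\times Q)$. At the vertices
of $P\times Q$ use \eqref{eq:crossing}. At the other vertices of $C$ use
$\hat f\leq f$ and \eqref{eq:help}. The sets $N_G(g)$ with $g\in P$ are pairwise
disjoint and have union $\partial P$, and likewise for $Q$. We obtain
\begin{equation}
 \Lambda\leq f(C)+\tfrac12f(B_1)+\tfrac12f(B_2)+\tfrac12\delta(C),
 \label{eq:cross}
\end{equation}
where $B_1$ and $B_2$ are the disjoint unions
\[
 B_1:=(\partial S\times Q)\cup\bigl(\partial P\times(T\setminus Q)\bigr),
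 \qquad
 B_2:=(P\times\partial T)\cup\bigl((S\setminus P)\times\partial Q\bigr).
\]
Now $C$ and $B_1$ are disjoint subsets of $N_G[S]\times T$, while $C$ and $B_2$
are disjoint subsets of $S\times N_H[T]$. Hence the right-hand side of
\eqref{eq:cross} is at most
\[
 \tfrac12f(N_G[S]\times T)+\tfrac12f(S\times N_H[T])+\tfrac12\delta(S\times T)
 =\mu(S,T).
\]
This proves (i).

In case (ii), $B_1=\partial P\times(\partial Q\cup T')$ and
$B_2=(\partial P\cup S')\times\partial Q$, so \eqref{eq:cross} reads
\[
 \Lambda\leq f(C)+f(\partial P\times\partial Q)
 +\tfrac12f(\partial P\times T')+\tfrac12f(S'\times\partial Q)
 +\tfrac12\delta(C).
\]
No vertex of $S'$ has a neighbor in $P$, so $\partial S'\subseteq\partial P$.
Similarly $\partial T'\subseteq\partial Q$. Therefore
\[
 \mu(S',T')\leq f(S'\times T')+\tfrac12f(\partial P\times T')
 +\tfrac12f(S'\times\partial Q)+\tfrac12\delta(S'\times T').
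\]
The five sets $C$, $\partial P\times\partial Q$, $\partial P\times T'$,
$S'\times\partial Q$ and $S'\times T'$ partition $V(G\cp H)$. Adding the last
two inequalities thus gives $\Lambda+\mu(S',T')\leq\cost(f)$.
\end{proof}

The vertices left over by a packing are handled by the partition argument of
\cite{Bresar,ClarkSuen}, taken relative to a subset as in \cite{AK}. We run it
once for each color. The second estimate below comes from comparing the two runs
within each fiber.

\begin{lemma}[Leftover parts]\label{lem:leftover}
For $S\subseteq V(G)$ and $T\subseteq V(H)$, put
\[
 a:=f(S\times T),\quad b:=f(\partial S\times T),\quad
 z:=f(S\times\partial T),\quad d:=\delta(S\times T),
\]
and let $\Psi:=\bigl(2\gamma_G(S)-\rho_G(S)\bigr)\gamma_H(T)$. Then
\begin{align}
 4\Psi&\leq8a+4b+2z+2d,\label{eq:left1}\\
 4\Psi&\leq7a+4b+3z+3d.\label{eq:left2}
\end{align}
\end{lemma}

\begin{proof}
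Let $k:=\gamma_H(T)$, let $\{h_1,\dots,h_k\}$ dominate $T$, and partition $T$
into sets $\pi_i\subseteq N_H[h_i]$. For $J\subseteq\{1,\dots,k\}$ write
$\pi_J:=\bigcup_{i\in J}\pi_i$. If a set $Z$ dominates $\pi_J$, then
$Z\cup\{h_i:i\notin J\}$ dominates $T$. Consequently,
\begin{equation}
 |J|\leq|Z|\qquad\text{whenever $Z$ dominates $\pi_J$}.
 \label{eq:exchange}
\end{equation}

For each index $i$ and color $c$, let $X_{i,c}$ be the projection to $G$ of
$F_c\cap(N_G[S]\times\pi_i)$, and let $L_{i,c}:=S\setminus N_G[X_{i,c}]$. By
\eqref{eq:subadd} and Lemma~\ref{lem:matching},
\[
 2\gamma_G(S)-\rho_G(S)\leq2|X_{i,c}|+|L_{i,c}|.
\]
Summing over the $2k$ pairs $(i,c)$ gives
\begin{equation}
 2\Psi\leq2(a+b)+\ell,\qquad\text{where }\ell:=\sum_{i,c}|L_{i,c}|.
 \label{eq:ell}
\end{equation}

To estimate $\ell$, fix $g\in S$ and define
\begin{align*}
 J_c&:=\{i:g\in L_{i,c}\},\\
 Z_c&:=\{h\in N_H[T]:(g,h)\in F_c\}\cup\{h\in T:(g,h)\text{ misses }c\},\\
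 Y_c&:=\{h\in T:(g,h)\in F_c\}\subseteq Z_c.
\end{align*}
Here a color is missed in the sense of the labeling $f$ of the product. Summed
over $g\in S$, the quantities $|J_1|+|J_2|$, $|Z_1|+|Z_2|$ and $|Y_1|+|Y_2|$
give $\ell$, $a+z+d$ and $a$, respectively.

Let $i\in J_c$ and $h\in\pi_i$. Since $g\notin N_G[X_{i,c}]$, no vertex of
$N_G[g]\times\{h\}$ has color $c$. If $f(g,h)>0$, it follows that
$h\in Y_{3-c}$. If $f(g,h)=0$, then $(g,h)$ either misses $c$ or has a neighbor
of color $c$ in its fiber, and in both cases $Z_c$ dominates $h$. Hence
\begin{equation}
 Z_c\cup Y_{3-c}\text{ dominates }\pi_{J_c}.
 \label{eq:dominates}
\end{equation}
By \eqref{eq:exchange}, $|J_c|\leq|Z_c|+|Y_{3-c}|$. Summing over $c$ and $g$
gives $\ell\leq2a+z+d$, and \eqref{eq:left1} follows from \eqref{eq:ell}.

Statement \eqref{eq:dominates} also shows that $Z_1\cup Z_2$ dominates
$\pi_{J_1\cup J_2}$. Furthermore, if $i\in J_1\cap J_2$ and $h\in\pi_i$, then
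$(g,h)$ has neither color. So each of $Z_1$ and $Z_2$ dominates
$\pi_{J_1\cap J_2}$ by itself. Applying \eqref{eq:exchange} to the union and to
the intersection, we get
\[
 |J_1|+|J_2|=|J_1\cup J_2|+|J_1\cap J_2|
 \leq|Z_1|+|Z_2|+\min\{|Z_1|,|Z_2|\}
 \leq\tfrac32\bigl(|Z_1|+|Z_2|\bigr).
\]
Thus $\ell\leq\frac32(a+z+d)$, and \eqref{eq:ell} gives \eqref{eq:left2}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:one-sided} and
\ref{thm:two-sided}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:one-sided}]
Write $V=V(G)$ and $\Gamma:=2\gamma(G)-\rho(G)$. This number is positive, since
$\rho(G)\leq\gamma(G)$. Let $I$ be the union of the two sets of a maximum double
packing of $H$, and put $W:=V(H)\setminus N_H[I]$. Then $|I|=q_H$ and
$\partial W\subseteq\partial I$, and $\gamma_H(W)\geq j_H$ by \eqref{eq:subadd}.

Apply \eqref{eq:third} to $f^h$ for each $h\in I$, sum, and use
Lemma~\ref{lem:layers}:
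\[
 \tfrac23\Gamma q_H\leq f(V\times I)+\tfrac23f(V\times\partial I)
 +\tfrac13\delta(V\times I).
\]
Next apply Lemma~\ref{lem:leftover} with $S=V$ and $T=W$, so that $b=0$. Adding
\eqref{eq:left1} and \eqref{eq:left2} and dividing by $15$ gives
\[
 \tfrac8{15}\Gamma j_H\leq f(V\times W)+\tfrac13f(V\times\partial I)
 +\tfrac13\delta(V\times W).
\]
The sets $I$, $\partial I$ and $W$ partition $V(H)$, so the two right-hand sides
add up to at most $\cost(f)$. The two left-hand sides add up to
$\frac2{15}\Gamma(4\gamma(H)+q_H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-sided}]
Let $P$ and $Q$ be $2$-packings of $G$ and $H$, to be chosen below, and put
\[
 S:=V(G)\setminus N_G[P],\quad T:=V(H)\setminus N_H[Q],\quad
 s_G:=\gamma(G)-|P|,\quad s_H:=\gamma(H)-|Q|.
\]
By \eqref{eq:subadd}, $\gamma_G(S)\geq s_G\geq0$ and $\gamma_H(T)\geq s_H\geq0$.
Observe that
\[
 |P|\gamma(H)+|Q|\gamma(G)-|P||Q|=\gamma(G)\gamma(H)-s_Gs_H.
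\]
Lemma~\ref{lem:cross}(ii) and \eqref{eq:gain} therefore give
\begin{equation}
 \eta\geq\frac{|P|j_H+|Q|j_G}{3}+\mu(S,T)-s_Gs_H.
 \label{eq:reduction}
\end{equation}

For \eqref{eq:two-level}, choose maximum double packings $(P,P')$ of $G$ and
$(Q,Q')$ of $H$, with $|P|\geq q_G/2$ and $|Q|\geq q_H/2$. Then $P'\subseteq S$
and $Q'\subseteq T$. Also $s_G-|P'|=j_G$ and $s_H-|Q'|=j_H$. By
Lemma~\ref{lem:cross}(i), applied to $P'$ and $Q'$, and by
Lemma~\ref{lem:local},
\[
 \mu(S,T)\geq|P'|s_H+|Q'|s_G-|P'||Q'|=s_Gs_H-j_Gj_H.
\]
Since $j_G,j_H\geq0$, substitution in \eqref{eq:reduction} proves
\eqref{eq:two-level}.

For \eqref{eq:cross-leftover}, choose $P$ and $Q$ to be maximum $2$-packings
instead. Put $n_G:=q_G-\rho(G)\geq0$ and $n_H:=q_H-\rho(H)\geq0$, so that
$s_G=n_G+j_G$ and $s_H=n_H+j_H$. Any $2$-packing inside $S$ forms a double
packing with $P$. Hence $\rho_G(S)\leq n_G$, and likewise $\rho_H(T)\leq n_H$.
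Add \eqref{eq:left2} to the inequality obtained from it by exchanging the
factors, which exchanges $b$ and $z$. As $2s_G-n_G$ and $2s_H-n_H$ are
nonnegative, we obtain
\[
 4(2s_G-n_G)s_H+4(2s_H-n_H)s_G\leq14a+7b+7z+6d\leq14\mu(S,T).
\]
It follows that
\[
 7\bigl(\mu(S,T)-s_Gs_H\bigr)\geq s_Gs_H-2n_Gs_H-2n_Hs_G
 =j_Gj_H-n_Gj_H-n_Hj_G-3n_Gn_H.
\]
With \eqref{eq:reduction}, this yields
\[
 21\eta\geq\bigl(7\rho(G)-3n_G\bigr)j_H+\bigl(7\rho(H)-3n_H\bigr)j_G
 +3j_Gj_H-9n_Gn_H,
\]
which is \eqref{eq:cross-leftover}.
\end{proof}

\section{The constant \texorpdfstring{$1$}{1}}\label{sec:constant}

We first treat the case in which one of the two prisms has a large packing.

\begin{lemma}\label{lem:large}
If $j_G\leq0$ or $j_H\leq0$, then $\tau(G\cp H)\geq\gamma(G)\gamma(H)$. The
inequality is strict if, in addition, neither graph has an isolated vertex.
\end{lemma}

\begin{proof}
Assume without loss of generality that $j_H\leq0$. Let $I_H$ be the union of the
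two sets of a maximum double packing of $H$, and define $I_G$ in the same way.
By Lemmas~\ref{lem:local} and \ref{lem:layers},
\begin{equation}
 \gamma(G)\gamma(H)\leq\gamma(G)q_H\leq\sum_{h\in I_H}\cost(f^h)
 =f(V(G)\times I_H)+\tfrac12\beta(V(G)\times I_H)\leq\cost(f).
 \label{eq:large}
\end{equation}

Suppose that neither graph has an isolated vertex and that equality holds
throughout \eqref{eq:large}. Then $\cost(f^h)=\gamma(G)$ for all $h\in I_H$. By
Lemma~\ref{lem:tight}, $\beta(V(G)\times I_H)=0$, so
$f(V(G)\times I_H)=\cost(f)$. This means that $\delta=0$ and that every colored
vertex lies in $V(G)\times I_H$.

Since $G$ has a labeling of cost $\gamma(G)$, inequality \eqref{eq:gain} forces
$j_G\leq0$. The same argument with the factors exchanged now shows that every
colored vertex lies in $I_G\times V(H)$. The sets $I_G$ and $I_H$ are
independent, so there are vertices $g\notin I_G$ and $h\notin I_H$. Neither the
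fiber nor the layer through $(g,h)$ contains a colored vertex. Hence
$\delta(g,h)=2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:small}
If $j_G>0$ and $j_H>0$, then $\tau(G\cp H)>\gamma(G)\gamma(H)$.
\end{lemma}

\begin{proof}
With $\eta$ as in Theorem~\ref{thm:two-sided}, put
\[
 \varepsilon:=\frac{\eta}{j_Gj_H},\quad
 x:=\frac{q_G}{j_G},\quad y:=\frac{q_H}{j_H},\quad
 u:=\frac{2\rho(G)-q_G}{j_G},\quad v:=\frac{2\rho(H)-q_H}{j_H},
\]
and let $t:=x+y$ and $m:=u+v$. By \eqref{eq:q-range}, $0\leq u\leq x$ and
$0\leq v\leq y$. After division by $j_Gj_H$, Theorem~\ref{thm:two-sided} becomes
\begin{align}
 6\varepsilon&\geq t-6,\label{eq:nA}\\
 84\varepsilon&\geq8t+20m+12-9(x-u)(y-v),\label{eq:nB}
\end{align}
and Theorem~\ref{thm:one-sided} becomes
\[
 15\varepsilon\geq(3x+4-u)(5y+4)-15(x+1)(y+1)=5y-3x+1-u(5y+4).
\]
Adding the last inequality to its version with $G$ and $H$ exchanged, we get
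\begin{equation}
 30\varepsilon\geq2t-4m+2-5(uy+vx).
 \label{eq:nC}
\end{equation}

If $t>6$, then $\varepsilon>0$ by \eqref{eq:nA}. If $m=t$, then $u=x$, and
$\varepsilon>0$ by \eqref{eq:nB}. It remains to consider $m<t\leq6$. Add $5$
times \eqref{eq:nB} to $9$ times \eqref{eq:nC}. The terms $uy+vx$ cancel,
leaving
\[
 690\varepsilon\geq58t+64m+78-45(xy+uv).
\]
Since $xy\leq t^2/4\leq3t/2$ and $uv\leq m^2/4\leq3m/2$, we conclude that
\[
 690\varepsilon\geq78-\frac{19}2t-\frac72m
 =\frac{19}2(6-t)+\frac72(6-m)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:large} and \ref{lem:small} show that
$\tau(G\cp H)\geq\gamma(G)\gamma(H)$ for all graphs, with strict inequality when
both are connected and have at least two vertices. Both sides are additive over
pairs consisting of a component of $G$ and a component of $H$. The inequality is
therefore strict whenever each graph has an edge. Finally, $\grt\geq\tau$, and
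$\grt$ is an integer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Let $X:=G\cp H$, and let $D$ be a minimum dominating set of $X\cp K$. For
$a\in V(K)$, put
\[
 D_a:=\{w\in V(X):(w,a)\in D\},\qquad \sigma_a:=\sum_{k\in N_K[a]}|D_k|.
\]
Given an edge $ab$ of $K$, consider the labeling $(D_a,D_b)$ of $X$. If $w$
misses color $1$, then $(w,a)$ can be dominated only by a vertex $(w,k)\in D$
with $k\in N_K(a)\setminus\{b\}$. So at most $\sigma_a-|D_a|-|D_b|$ vertices
miss color $1$. Similarly, at most $\sigma_b-|D_a|-|D_b|$ vertices miss color
$2$. Hence $\tau(X)\leq\frac12(\sigma_a+\sigma_b)$. Summing over the edges of
$K$ gives
\[
 |E(K)|\,\tau(X)\leq\frac\Delta2\sum_{a\in V(K)}\sigma_a
 \leq\frac{\Delta(\Delta+1)}2|D|.
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Sharpness and limits of the method}\label{sec:limits}

The second bound of Theorem~\ref{thm:main} is attained by $G=H=K_2$, because
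$\grt(C_4)=2$. The theorem also determines the equality cases of the original
inequality: $\grt(G\cp H)=\gamma(G)\gamma(H)$ holds exactly when one factor is
edgeless and the other, say $G$, satisfies $\gamma(G\cp K_2)=\gamma(G)$. Such
graphs $G$ were studied by Hartnell and Rall \cite{HartnellRall}. Excluding these
degenerate cases does not allow a larger constant.

\begin{proposition}\label{prop:sharp}
For every $k\geq1$ there is a tree $T_k$ with $\gamma(T_k)=k$ and
\[
 \grt(T_k\cp T_k)\leq k^2+8k+2.
\]
\end{proposition}

\begin{proof}
Let $T_k$ have a center $o$, neighbors $m_1,\dots,m_k$ of $o$, and a leaf $l_i$
attached to each $m_i$. The $l_i$ form a $2$-packing and the $m_i$ form a
dominating set, so $\gamma(T_k)=k$. In $T_k\cp T_k$, give both colors to the
$4k+1$ vertices having a coordinate equal to $o$, and give color $1$ to the
$k^2$ vertices $(l_i,l_{i'})$. Every other vertex has some $m_i$ as a
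coordinate, and so it has a neighbor carrying both colors.
\end{proof}

\begin{remark}
If the parameters are regarded as free variables, then none of
\eqref{eq:nA}--\eqref{eq:nC} can be omitted from the proof of
Lemma~\ref{lem:small}. Take $x=y$ and $u=v$. At $(x,u)=(7,1)$ only \eqref{eq:nA}
has a nonnegative right-hand side. At $(2,1)$ only \eqref{eq:nB} does, and at
$(5/2,0)$ only \eqref{eq:nC} does.
\end{remark}

\noindent\textbf{Concluding remarks.}
The proof depends on the fact that each color class dominates the uncolored
vertices by itself, apart from those counted by $\delta_f$. This is used in
Lemmas~\ref{lem:local}, \ref{lem:gain} and \ref{lem:leftover}. We therefore make
no claim about the smaller Italian domination number, for which a vertex of
weight $0$ need only see total weight $2$ on its neighbors. Nor does
Theorem~\ref{thm:main} give a new constant for ordinary domination: combined
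with $\grt\leq2\gamma$, it returns the constant $1/2$ of Clark and Suen.

\end{document}
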